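\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\rot}{\mathop{\mathrm{rot}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\begin{document}

\title{\textbf{\Large The exact large-time decay
of the magnetic heat semigroup in the plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the heat semigroup of a planar magnetic Laplacian whose field
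is a real Radon measure. Whenever the total flux exists, the polynomial
decay rate is at least $(1+\beta)/2$, where $\beta$ is the distance of the
flux to the integers. Equality holds if the field is integrable or is
$o(|x|^{-2})$, and it can fail for fields that are $O(|x|^{-2})$.
For the first two classes we also find the leading term of the semigroup
in operator norm, for every value of the flux.

For arbitrary fields we prove flux-dependent bounds on the semigroup and
its kernel, with absolute constants and for all times. They show that every
field which cannot be gauged away improves the free decay
at least by a logarithm.
\end{abstract}

\section{Introduction}

This paper determines the large-time decay of solutions of
$$
  u_t+H_Bu=0\,,\qquad H_B:=(-i\nabla-A)^2\,,
$$
in the plane, for magnetic fields $B=\rot A$ that need not be symmetric,
regular or compactly supported. By a \emph{field} we mean a real Radon measure
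on~$\Real^2$. Thus locally integrable functions and Aharonov-Bohm
solenoids are both allowed. With $D_r:=\{|x|<r\}$, put
$$
  \Phi(r):=\frac{B(D_r)}{2\pi}\,,\qquad b(r):=\dist(\Phi(r),\Int)\,.
$$
If the \emph{total flux} $\Phi_B:=\lim_{r\to\infty}\Phi(r)$ exists in~$\Real$,
we write $\beta:=\dist(\Phi_B,\Int)$.
Following Krej\v{c}i\v{r}\'ik~\cite{K}, we use the weight $K(x):=e^{|x|^2/4}$
and define the \emph{decay rate}~$\gamma_B$ by
$$
  S_B(t):=\|e^{-tH_B}\|_{L^2(K)\to L^2}\,,\qquad
  \gamma_B:=\sup\Big\{\gamma \ \Big|\ \sup_{t\ge0}\,(1+t)^\gamma S_B(t)<\infty\Big\}.
$$
The main theorem of~\cite{K} is that $\gamma_B\ge(1+\beta)/2$ for continuous
fields of compact support. Our first result removes both hypotheses
and locates the decay threshold for equality.

\begin{Theorem}\label{Thm.rate}
\emph{(i)} If $\Phi_B$ exists, then $\gamma_B\ge(1+\beta)/2$.

\emph{(ii)} We have $\gamma_B=(1+\beta)/2$ if, in addition,
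\begin{equation}\label{short}
  \lim_{R\to\infty}|B|(D_{2R}\setminus D_R)=0\,.
\end{equation}

\emph{(iii)} For all $\alpha\in\Real$ and $\eps>0$ there is a smooth field
with $\Phi(r)=\alpha$ for $r\ge1$ and $|B(x)|\le\eps|x|^{-2}$ for $|x|\ge1$,
such that $\gamma_B>(1+\beta)/2$.
\end{Theorem}

Part~(ii) covers every finite measure, and every $B=o(|x|^{-2})$ that has
a total flux. It comes from an exact asymptotic formula. Set
$$
  G_t(x):=e^{-|x|^2/(4t)}\,,\qquad
  [u]_r^2:=\frac1{\pi r^2}\int_{D_r}|u|^2\,,\qquad
  \|u\|_{1/K}^2:=\int_{\Real^2}\frac{|u|^2}{K}\,.
$$
Let $\cZ$ be the space of weak solutions of $(-i\nabla-A)^2h=0$ in~$\Real^2$
that are $O(|x|^{\beta+\eps})$ at infinity for every $\eps>0$.
We call them \emph{zero modes}.

\begin{Theorem}\label{Thm.exact}
Suppose that $\Phi_B$ exists and that~\eqref{short} holds.
Then $\dim\cZ=1$ if $\beta<1/2$, $\dim\cZ=2$ if $\beta=1/2$, and
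\begin{equation}\label{M}
  M(R):=\max_{h\in\cZ\setminus\{0\}}\frac{\|h\|_{1/K}}{[h]_R}
  =R^{-\beta+o(1)}\qquad\mbox{as } R\to\infty\,.
\end{equation}
For $u_0\in L^2(K)$ put $P_tu_0:=G_th$, where $h\in\cZ$ is determined by
$\int\bar k\,G_th=\int\bar k\,u_0$ for all $k\in\cZ$. Then, as $t\to\infty$,
$$
  \|e^{-tH_B}-P_t\|_{L^2(K)\to L^2}=o\big(S_B(t)\big)\,,\qquad
  S_B(t)\sim\frac{M(\sqrt t)}{\sqrt{8^{1+\beta}\,\pi\,\Gamma(2+\beta)\,t}}\,.
$$
\end{Theorem}

Here $\sim$ means that the ratio tends to~$1$.
The next theorem makes the order of decay explicit.
We call a field \emph{trivial} if it is a locally finite (possibly empty) sum of
point masses with values in $2\pi\Int$. Such a field can be gauged away.

\begin{Theorem}\label{Thm.explicit}
Let $B$ be a non-trivial finite measure. The following relations hold as
$t\to\infty$, with constants $c>0$ depending on~$B$.

\emph{(i)} If $0<\beta<1/2$, then
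$$
  S_B(t)\sim c\,t^{-1/2}\exp\Big(-\int_1^{\sqrt t}b(r)\,\frac{dr}r\Big)\,.
$$

\emph{(ii)} If $\int\log(2+|x|)\,d|B|(x)<\infty$, then
$$
  S_B(t)\sim
  \begin{cases}
    c\,t^{-(1+\beta)/2} & \mbox{if } \Phi_B\notin\Int,\\
    c\,t^{-1/2}(\log t)^{-1} & \mbox{if } \Phi_B\in\Int.
  \end{cases}
$$
\end{Theorem}

For $B\ge0$ and $0<\beta<1/2$, the moment condition in~(ii) is also necessary
for the pure power law. This follows from~(i) and the identity
$2\pi\int_1^\infty(\Phi_B-\Phi(r))\,dr/r=\int\log_+|x|\,dB$.

Our last theorem has no hypothesis on the field. Let $g$ be the solution of
\begin{equation}\label{profile}
  r\,(rg')'=b(r)^2\,g \quad\mbox{on } (0,\infty)\,,\qquad
  g \mbox{ bounded near } 0\,,\qquad g(1)=1\,.
\end{equation}
It is unique, positive and non-decreasing (see Section~\ref{Sec.radial}).

\begin{Theorem}\label{Thm.global}
For every field and every $t>0$,
\begin{equation}\label{global}
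  S_B(t)\le\frac{2}{\sqrt t\;g(\sqrt t)}\,.
\end{equation}
Moreover, with $\omega_t(x):=\min\{1,g(|x|)/g(\sqrt t)\}$ and an absolute constant~$C$,
\begin{equation}\label{kernel}
  |e^{-tH_B}(x,x')|\le\frac Ct\,\omega_t(x)\,\omega_t(x')\,e^{-|x-x'|^2/(5t)}
  \qquad\mbox{for a.e. } x,x'.
\end{equation}
\end{Theorem}

\subsection{Relation to Hardy inequalities}

Laptev and Weidl~\cite{LW} discovered that a planar field with non-integer flux
produces a Hardy inequality. With a logarithmically weaker weight, such an inequality
holds for every non-zero $B\in L^p_\loc$, $p>1$; see \cite{W,CK,KR}.
A Hardy inequality is expected always to speed up the heat flow~\cite{KZ},
and a logarithmic gain for integer flux is proposed in \cite[Sec.~4]{K}.
Theorem~\ref{Thm.global} gives this gain for all non-trivial planar fields.

\begin{Corollary}\label{Corol}
With constants depending on~$B$, we have for $t\ge2$:

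\emph{(i)} $S_B(t)\le C\,t^{-1/2}\exp\big(-\int_1^{\sqrt t}b(r)\,dr/r\big)$
for every field;

\emph{(ii)} $S_B(t)\le C\,t^{-1/2}(\log t)^{-1}$ for every non-trivial field.
\end{Corollary}

By Theorem~\ref{Thm.explicit}, neither bound can be improved in general.

\subsection{Relation to previous results}

In \cite[Sec.~4]{K} it is conjectured that $\gamma_B=(1+\beta)/2$, that
solutions approach those of an Aharonov-Bohm problem, and that fast decay of~$B$
can replace compact support. It is also asked whether slow decay can
raise~$\gamma_B$. Cazacu and Krej\v{c}i\v{r}\'ik~\cite{CK} proved the equality
for smooth fields of compact support.
Theorems~\ref{Thm.rate} and~\ref{Thm.exact} settle all four points.

Kova\v{r}\'ik~\cite{Ko1} obtained heat kernel bounds for radial fields of
compact support and for a single solenoid. His bounds are two-sided when
$|\Phi(r)|<1/2$, in which case he uses the function~\eqref{profile}.
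Estimate~\eqref{kernel} has the shape of the bound for the scalar comparison
operator in that paper.

The most precise results for non-radial fields that we know of are
low-energy resolvent expansions. Kova\v{r}\'ik~\cite{Ko2} proved them for smooth
fields with $|\partial^jB|\le C_j(1+|x|)^{-s-|j|}$ for all~$j$ and some $s>4$.
Christiansen, Datchev and Yang~\cite{CDY} proved them for finitely many solenoids.
These expansions also apply to the heat semigroup, so we regard the
orders in Theorem~\ref{Thm.explicit}\,(ii) as known for those two classes.
What is new here is the passage to the threshold $|x|^{-2}$ with no regularity
assumption, the law in Theorem~\ref{Thm.explicit}\,(i), the counterexample at
the threshold, and the bounds for arbitrary fields.

\subsection{The idea of the proof}

We treat the problem as an elliptic one.
\smallskip\\
\textbf{I (freezing the time).}
By duality, we must estimate $v=e^{-tH_B}f$ near the origin.
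On the disc of radius $R=\sqrt t$, both $v$ and $R^2H_Bv$ are $O(1/R)$.
The question is how much such a function decreases from scale~$R$ to scale~$1$.
\smallskip\\
\textbf{II (averaging over circles).}
The quadratic mean of~$v$ over circles is a subsolution of a radial equation.
This combines the inequality of~\cite{LW} on circles with a vector-valued Kato
inequality in the spirit of~\cite{HSU}, and it gives Theorem~\ref{Thm.global}.
\smallskip\\
\textbf{III (passing to large scales).}
Under~\eqref{short} the rescaled field tends to an Aharonov-Bohm field,
which is the key observation of~\cite{K} for compact support.
We construct~$\cZ$ by a three-circles argument of the kind used in \cite{Si,Ding}.
We then approximate~$v$ by a zero mode on all scales, using the compactness
method of Avellaneda and Lin~\cite{AL}. For real radial potentials, profiles
expressed through zero-energy solutions appear in~\cite{IM}.
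\smallskip\\
\textbf{IV (summing the errors).}
The error made on one scale is linear in the mass of~$|B|$ near that scale.
It is therefore summable for finite measures, which leads to
Theorem~\ref{Thm.explicit}.

\subsection{The content of the paper}

Section~\ref{Sec.Pre} defines the operator. Section~\ref{Sec.global} proves
Theorem~\ref{Thm.global}, Corollary~\ref{Corol} and Theorem~\ref{Thm.rate}\,(i).
Section~\ref{Sec.limit} proves Theorems~\ref{Thm.exact}, \ref{Thm.explicit}
and~\ref{Thm.rate}\,(ii). The counterexample is in Section~\ref{Sec.example},
and Section~\ref{Sec.end} lists what remains open.

\section{Preliminaries}\label{Sec.Pre}

We write $x^\perp:=(-x_2,x_1)$ and $\|\cdot\|_p$ for $L^p$-norms.
The inner product $(\cdot,\cdot)$ of $L^2=L^2(\Real^2)$ is antilinear in the first entry.

A \emph{vector potential} is a real $A\in\bigcap_{p<2}L^p_\loc$ with $\rot A=B$.
One may take $A=\nabla^\perp\phi$, where $\Delta\phi=B$.
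Two potentials differ by a gradient $\nabla\vartheta$, and multiplication
by~$e^{i\vartheta}$ intertwines everything defined below.
For an open set~$\Omega$, let
$$
  W_A(\Omega):=\{u\in W^{1,1}_\loc(\Omega)\mid
  \nabla_{\!A}u:=\nabla u-iAu\in L^2_\loc(\Omega)\}\,.
$$
Since $\nabla|u|=\Re(\overline{\sgn u}\,\nabla_{\!A}u)$, the diamagnetic inequality
$|\nabla|u||\le|\nabla_{\!A}u|$ holds in this space.

\begin{Lemma}\label{Lem.weak}
Let $A_n\to A$ in $L^{4/3}_\loc(\Omega)$ and $u_n\in W_{A_n}(\Omega)$.
If $u_n$ and $\nabla_{\!A_n}u_n$ are bounded in $L^2_\loc(\Omega)$, then along
a subsequence $u_n\to u\in W_A(\Omega)$ in $L^4_\loc(\Omega)$ and
$\nabla_{\!A_n}u_n\to\nabla_{\!A}u$ weakly in $L^2_\loc(\Omega)$.
\end{Lemma}
\begin{proof}
The moduli $|u_n|$ are bounded in $W^{1,2}_\loc$, so $u_n$ is bounded in $L^q_\loc$
for all $q<\infty$. Hence $\nabla u_n$ is bounded in $L^1_\loc$.
By Rellich's theorem and interpolation, a subsequence converges in $L^4_\loc$.
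Then $A_nu_n\to Au$ in $L^1_\loc$, which identifies the weak limit
of $\nabla_{\!A_n}u_n$.
\end{proof}

Smooth functions need not belong to~$W_A$. We correct them by the exponential
of a potential; compare the treatment of the Pauli operator in~\cite{EV}.

\begin{Lemma}\label{Lem.corrector}
Let $\mu=\mu_+-\mu_-$ be a real measure with compact support in a disc~$D$ and
total variation~$\|\mu\|$. Let $U_\pm\ge0$ be the Dirichlet Green potentials
of~$\mu_\pm$ in~$D$. Put $a:=-\nabla^\perp(U_+-U_-)$ and $w:=e^{-U_+-U_-}$.
Then $\rot a=\mu$, $0<w\le1$ a.e., and, with norms taken over~$D$,
$$
  \|a\|_{4/3}+\|1-w\|_2+\|\nabla w\|_1+\|\nabla w\|_2^2+\|aw\|_2^2\le C_D\,\|\mu\|\,.
$$
\end{Lemma}
\begin{proof}
The gradient of the Green function is at most $C/|x-x'|$. Therefore
$\|\nabla U_\pm\|_{4/3}+\|U_\pm\|_2\le C_D\|\mu\|$, which bounds the first three terms.
Both $|\nabla w|$ and $|aw|$ are at most $\sum_\pm|\nabla U_\pm|e^{-U_\pm}$.
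For smooth~$\mu_\pm$, integration by parts gives
$$
  \int_D|\nabla U_\pm|^2e^{-2U_\pm}
  =\frac12\int_D(1-e^{-2U_\pm})\,d\mu_\pm\le\frac12\,\mu_\pm(D)\,.
$$
The resulting inequality extends to measures by mollification and Fatou's lemma.
\end{proof}

We define~$H_B$ by the form $\|\nabla_{\!A}u\|_2^2$ on
$\{u\in W_A(\Real^2)\mid u,\nabla_{\!A}u\in L^2\}$.
For bounded~$A$ this is the operator of~\cite{K}.
The form is closed by Lemma~\ref{Lem.weak}. To see that it is densely defined,
apply Lemma~\ref{Lem.corrector} in~$D_{2r}$ to the restriction of~$B$ to~$D_r$.
Then $A=a+\nabla\vartheta$ in~$D_r$. The functions $e^{i\vartheta}w\varphi$ with
$\varphi\in C_0^\infty(D_r)$ lie in the form domain and are dense in $L^2(D_r)$.

For $f\in L^2_\loc(\Omega)$, we say that $\cH u=f$ in~$\Omega$ if $u\in W_A(\Omega)$ and
$$
  \int\overline{\nabla_{\!A}\varphi}\cdot\nabla_{\!A}u=\int\bar\varphi f
  \qquad\mbox{for all compactly supported }\varphi\in W_A(\Omega)\,.
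$$
Compactly supported functions are a core for the form. So the domain of~$H_B$
consists of the solutions in~$\Real^2$ with $u,\nabla_{\!A}u,f\in L^2$.

\begin{Lemma}\label{Lem.basic}
Let $\cH u=f$ in~$\Omega$, and let $\chi$ be smooth and real,
with compact support in~$\Omega$ in~\eqref{energy}. Then
\begin{align}
  \int\chi\,|\nabla_{\!A}u|^2&=\frac12\int|u|^2\Delta\chi+\Re\int\chi\,\bar uf\,,
  \label{energy}\\
  \cH(\chi u)&=\chi f-2\nabla\chi\cdot\nabla_{\!A}u-u\,\Delta\chi\,,\label{product}\\
  -\Delta|u|&\le\Re(\overline{\sgn u}\,f)\quad\mbox{in distributions}.\label{Kato}
\end{align}
\end{Lemma}
\begin{proof}
We have $\nabla(\bar\varphi u)=u\,\overline{\nabla_{\!A}\varphi}+\bar\varphi\,\nabla_{\!A}u$.
Using this, we get~\eqref{energy} by testing with~$\chi u$, and~\eqref{product}
by testing with~$\chi\varphi$. For Kato's inequality~\eqref{Kato}, put
$u_\eps:=(|u|^2+\eps^2)^{1/2}$ and test with $\chi u/u_\eps$, where
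$0\le\chi\in C_0^\infty(\Omega)$:
$$
  \Re\int\frac{\chi\bar uf}{u_\eps}
  =\int\nabla\chi\cdot\nabla u_\eps
  +\int\frac\chi{u_\eps}\big(|\nabla_{\!A}u|^2-|\nabla u_\eps|^2\big)
  \ge-\int u_\eps\Delta\chi\,.
$$
Now let $\eps\to0$.
\end{proof}

By~\eqref{Kato}, for a.e.~$x$ and all discs $x+D_r\subset\Omega$,
\begin{equation}\label{submean}
  |u(x)|\le\frac1{\pi r^2}\int_{x+D_r}|u|+r^2\|f\|_\infty\,.
\end{equation}
If $f=0$, then $|u|^2$ is subharmonic and $[u]_r$ is non-decreasing in~$r$.

Inequality~\eqref{Kato} also gives
$|(H_B+\lambda)^{-1}f|\le(-\Delta+\lambda)^{-1}|f|$ for $\lambda>0$.
By iteration, $|e^{-tH_B}f|\le e^{t\Delta}|f|$. In particular,
\begin{equation}\label{smoothing}
  \|e^{-tH_B}\|_{L^2\to L^\infty}\le(8\pi t)^{-1/2}\,,\qquad
  \|tH_Be^{-tH_B}\|_{L^2\to L^\infty}\le(8\pi t)^{-1/2}\,.
\end{equation}
For the second bound, split $t=t/3+2t/3$ and use the spectral theorem together
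with $3\sqrt3<2e$. Finally, by duality,
\begin{equation}\label{dual}
  S_B(t)=\sup_{\|f\|_2=1}\|e^{-tH_B}f\|_{1/K}\,.
\end{equation}

\section{Upper bounds for arbitrary fields}\label{Sec.global}

\subsection{Reduction to a radial problem}\label{Sec.radial}

For $\eta>0$ put $V_\eta(r):=b(r)^2r^{-2}\mathbf 1_{r>\eta}$.
Let $g_\eta$ be the radial solution of $\Delta g_\eta=V_\eta g_\eta$ that is constant
for $r\le\eta$ and has $g_\eta(1)=1$. The function $z_\eta:=rg_\eta'/g_\eta$ satisfies
$rz_\eta'=r^2V_\eta-z_\eta^2$. Since $b\le1/2$, it stays in $[0,1/2]$.
By the Arzel\`a-Ascoli theorem, $g_\eta$ converges along a sequence $\eta\to0$
to a solution~$g$ of~\eqref{profile}. Both $g_\eta$ and~$g$ satisfy
\begin{equation}\label{gbounds}
  1\le g(R)/g(r)\le\sqrt{R/r}\qquad\mbox{for } 0<r\le R\,.
\end{equation}
The squared difference of two solutions of~\eqref{profile} is convex in $\log r$
and bounded near $r=0$, hence non-decreasing. It vanishes at $r=1$, so $g$ is unique.

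\begin{Proposition}\label{Prop.radial}
Let $\cH u=f$ in~$\Real^2$, with $|u|\le1$ and $R^2|f|\le1$ in~$D_R$.
Let $\rho(r)^2$ be the mean of~$|u|^2$ over the circle of radius~$r$.
Then, almost everywhere in~$D_R$,
$$
  \rho(|x|)\le2\,\frac{g(|x|)}{g(R)}\,,\qquad |u(x)|\le7\,\frac{g(|x|)}{g(R)}\,.
$$
\end{Proposition}
\begin{proof}
Write $\langle\cdot\rangle$ for means over circles, and $e_r,e_\theta$ for the
polar frame. The radial function~$\rho$ lies in $W^{1,2}(D_R)$, and
$\rho\rho'=\Re\langle\bar u\,e_r\cdot\nabla_{\!A}u\rangle$. Hence
$\rho'^2\le\langle|e_r\cdot\nabla_{\!A}u|^2\rangle$.

For a.e.~$r$, the function $u(r,\cdot)$ is absolutely continuous, and
$rA\cdot e_\theta$ is integrable in~$\theta$ with mean~$\Phi(r)$.
Multiply~$u$ by the periodic factor
$\exp(-i\int_0^\theta(rA\cdot e_\theta-\Phi(r)))$ and expand in a Fourier series.
This gives $\langle|e_\theta\cdot\nabla_{\!A}u|^2\rangle\ge b^2\rho^2/r^2$. Thus
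$$
  \langle|\nabla_{\!A}u|^2\rangle\ge\rho'^2+V_\eta\,\rho^2\,.
$$
Put $\rho_\eps:=(\rho^2+\eps^2)^{1/2}$ and test the equation with $\chi u/\rho_\eps$,
where $0\le\chi\in C_0^\infty(D_R)$ is radial. We obtain
$$
  \int\frac{\chi}{R^2}
  \ge\int\Big(\frac\chi{\rho_\eps}\langle|\nabla_{\!A}u|^2\rangle
  +\Big(\frac\chi{\rho_\eps}\Big)'\rho\rho'\Big)
  \ge\int\Big(\chi'\rho_\eps'+\chi V_\eta\frac{\rho^2}{\rho_\eps}\Big)\,.
$$
Letting $\eps\to0$ shows that $(-\Delta+V_\eta)\rho\le R^{-2}$ weakly in~$D_R$.

The function $\sigma(r):=\big(2-(r/R)^{3/2}\big)\,g_\eta(r)/g_\eta(R)$
has $\sigma(R)=1\ge\rho(R)$. By~\eqref{gbounds},
$$
  (-\Delta+V_\eta)\sigma
  =\frac{g_\eta(r)}{g_\eta(R)}\,\frac{9/4+3z_\eta}{r^{1/2}R^{3/2}}\ge R^{-2}\,.
$$
The weak maximum principle gives $\rho\le\sigma$, and $\eta\to0$ gives the first claim.

If $r=|x|<R/2$, then~\eqref{submean} and~\eqref{gbounds} yield
$$
  |u(x)|\le2[u]_{2r}+(r/R)^2\le(4\sqrt2+1)\,g(r)/g(R)\,.
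$$
If $r\ge R/2$, then $|u(x)|\le1\le\sqrt2\,g(r)/g(R)$.
\end{proof}

\subsection{The semigroup and its kernel}

\begin{proof}[Proof of Theorem~\ref{Thm.global}]
Let $\|f\|_2=1$ and $R=\sqrt t$. By~\eqref{smoothing},
Proposition~\ref{Prop.radial} applies to $u=\sqrt{8\pi t}\,e^{-tH_B}f$.
Its conclusions also hold outside~$D_R$, because $|u|\le1$.
Since $g(r)^2\le\max\{1,r\}$,
$$
  \|u\|_{1/K}^2\le\frac{8\pi}{g(R)^2}\int_0^\infty\max\{1,r\}\,e^{-r^2/4}\,r\,dr
  \le\frac{8\pi}{g(R)^2}\Big(2\sqrt\pi+\frac16\Big)\le\frac{32\pi}{g(R)^2}\,.
$$
With~\eqref{dual}, this is~\eqref{global}.

Let $p_j$ be the kernel of $(tH_B)^je^{-tH_B}$. We first show, by a standard
analyticity argument (cf.~\cite{Da}), that
\begin{equation}\label{derivatives}
  |p_j(x,x')|\le C\,t^{-1}e^{-2|x-x'|^2/(9t)}\,,\qquad j=0,1,2\,.
\end{equation}
Take $f_1,f_2\in L^2$ with $L^1$-norm~$1$ and with supports at distance~$d$.
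The function $F(\zeta):=(f_1,e^{-\zeta H_B}f_2)$ is holomorphic in the disc
$|\zeta-t|\le t/16$, where $|F|\le1/t$ by~\eqref{smoothing}.
On the real diameter, $|F|\le t^{-1}e^{-4d^2/(17t)}$.
Apply the two-constants theorem in each half-disc. It gives
$|F|\le t^{-1}e^{-2d^2/(9t)}$ for $|\zeta-t|\le c_0t$, with an absolute $c_0>0$.
Cauchy's estimates now yield~\eqref{derivatives}.

Suppose that $|p_j|$ and $|p_{j+1}|$ are at most
$Ct^{-1}m(x')e^{-c|x-x'|^2/t}$, where $0\le m\le1$, and let $0<c'<c$.
For $x,x''\in D_R$ we have $e^{-c|x''-x'|^2/t}\le Ce^{-c'|x-x'|^2/t}$.
Hence Proposition~\ref{Prop.radial}, applied to a multiple of
$u=(tH_B)^je^{-tH_B}f$, gives
$$
  |u(x)|\le C\,t^{-1}\omega_t(x)\int m(x')\,e^{-c'|x-x'|^2/t}\,|f(x')|\,dx'
$$
for a.e.\ $x\in D_R$. Outside~$D_R$ this holds by assumption.
So the bound for~$p_j$ gains the factor $\omega_t(x)$, with $c'$ in place of~$c$.

Use this with $m=1$ for $j=0,1$. Then exchange $x$ and~$x'$ by self-adjointness,
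and use it with $m=\omega_t$ for $j=0$. Since $1/5<2/9$, we arrive at~\eqref{kernel}.
\end{proof}

\subsection{Consequences for the decay rate}

\begin{proof}[Proof of Corollary~\ref{Corol}]
(i) If $b=0$ a.e., then $g=1$ and we are done. Otherwise the non-negative,
non-decreasing function~$rg'$ is positive from some $r_*\ge1$ on.
There $z:=rg'/g\in(0,1/2]$ satisfies $b^2=rz'+z^2$, so that
$$
  b\le\frac12\Big(z+\frac{b^2}z\Big)=z+\frac{rz'}{2z}\,.
$$
Integration gives $\int_1^Rb\,dr/r\le\log g(R)+C$. Insert this into~\eqref{global}.

(ii) We claim that some open disc has non-integer flux. Suppose not.
Shrinking discs to their centres shows that all atoms of~$B$ lie in $2\pi\Int$,
so they form a trivial field. The remainder has no atoms and gives integer flux
to every disc. It therefore vanishes on all small discs around any given point.
By Besicovitch's differentiation theorem it is zero, so $B$ is trivial.
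This proves the claim.

Define $b$ and~$g$ with respect to the centre~$x_0$ of such a disc.
As $\Phi$ is left-continuous, $b>0$ on an interval. Hence $rg'\ge c>0$ for large~$r$,
and $g(R)\ge c\log R$. By Proposition~\ref{Prop.radial} and~\eqref{gbounds},
$$
  |e^{-tH_B}f(x)|\le C\,t^{-1/2}(\log t)^{-1}(1+|x-x_0|)^{1/2}\,\|f\|_2\,.
$$
Now use~\eqref{dual}.
\end{proof}

If $\Phi_B$ exists, then $b(r)\to\beta$. Since $S_B\le1$, Corollary~\ref{Corol}\,(i)
proves Theorem~\ref{Thm.rate}\,(i).

\section{The Aharonov-Bohm limit}\label{Sec.limit}

In this section $\Phi_B$ exists, \eqref{short} holds, and constants may depend on~$B$.
Put $\nu_m:=|m-\Phi_B|$ for $m\in\Int$, and
$$
  I:=\{m\mid\nu_m=\beta\}\,,\qquad
  \cP:=\mathrm{span}\{r^\beta e^{im\theta}\mid m\in I\}\,,\qquad
  \beta':=\min_{m\notin I}\nu_m\,.
$$
The set~$I$ has two elements if $\beta=1/2$ and one otherwise.
We fix $\kappa\in(\beta,\beta')$ and note that $\kappa<2$.

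\subsection{The rescaled equation}

A dyadic decomposition and~\eqref{short} show that
$$
  \delta(R):=\int\min\Big\{\frac{|x|}R,\frac R{|x|}\Big\}\,d|B|(x)
$$
is finite and tends to zero as $R\to\infty$. We may therefore work in the gauge
$$
  A(x):=\frac1{2\pi}\int\frac{(x-x')^\perp}{|x-x'|^2}\,dB(x')\,.
$$
The potential $A_R(y):=RA(Ry)$ is given by the same formula, with $B$ replaced
by its image~$B_R$ under $x\mapsto x/R$. If $\cH u=f$, then $u(R\,\cdot)$ solves
the equation with potential~$A_R$ and right-hand side $R^2f(R\,\cdot)$. We abbreviate
$$
  \nabla_{\!R}:=\nabla_{\!A_R}\,,\quad
  \nabla^\alpha:=\nabla-i\alpha\frac{y^\perp}{|y|^2}\,,\quad
  \Delta^\alpha:=\nabla^\alpha\cdot\nabla^\alpha\,,\quad
  \Omega_L:=\{L^{-1}<|y|<L\}\,.
$$

\begin{Lemma}\label{Lem.annulus}
Let $L>1$, $\delta(R)\le1$, $\alpha:=\Phi(R)$ and $a_R:=A_R-\alpha y^\perp/|y|^2$.
There is $w\in W^{1,2}(\Omega_L)$ with $0\le w\le1$ such that, with
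$\xi:=\nabla w-ia_Rw$ and norms taken over~$\Omega_L$,
$$
  \|a_R\|_{4/3}+\|1-w\|_2+\|\xi\|_1+\|\xi\|_2^2\le C_L\,\delta(R)\,.
$$
For smooth~$\varphi$ we have
\begin{equation}\label{X}
  \nabla_{\!R}(w\varphi)=\nabla^\alpha\varphi+X_\varphi\,,\qquad
  X_\varphi:=(w-1)\nabla^\alpha\varphi+\xi\varphi\,.
\end{equation}
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{Lem.corrector} in~$D_{4L}$ to the restriction~$\mu$ of~$B_R$
to~$\Omega_{2L}$. Here $\|\mu\|\le2L\delta(R)$.
It suffices to show that $a_R-a=O(\delta(R))$ uniformly on~$\Omega_L$.
We split the integral defining~$A_R$ into three parts.

The part over~$\Omega_{2L}$ is $a+O(\|\mu\|)$, because the regular part
of the Green function is smooth. On $|y'|\ge2L$ the kernel is $O(1/|y'|)$,
so this part is $O(\delta(R))$. On $|y'|\le1/(2L)$ the kernel is
$y^\perp/|y|^2+O(|y'|)$, and the $B_R$-measure of this disc is $2\pi\alpha+O(\|\mu\|)$.
So the last part is $\alpha y^\perp/|y|^2+O(\delta(R))$.
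Formula~\eqref{X} is the product rule.
\end{proof}

\begin{Proposition}\label{Prop.limit}
Let $R_n\to\infty$, $0<L\le\infty$, and $\cH u_n=f_n$ in $D_{LR_n}$ with
$R_n^2\|f_n\|_\infty\to0$. Suppose that $v_n:=u_n(R_n\cdot)$ is bounded in
$L^2_\loc(D_L)$. Then, along a subsequence, $v_n\to v$ and
$y\cdot\nabla_{\!R_n}v_n\to y\cdot\nabla v$ in $L^2_\loc(D_L)$, where
\begin{equation}\label{series}
  v=\sum_{m\in\Int}c_m\,r^{\nu_m}e^{im\theta}\,,\qquad
  [v]_r^2=\sum_{m\in\Int}\frac{|c_m|^2}{1+\nu_m}\,r^{2\nu_m}\,.
\end{equation}
\end{Proposition}
\begin{proof}
By~\eqref{submean} and~\eqref{energy}, $v_n$ is bounded in $L^\infty_\loc(D_L)$ and
$\nabla_{\!R_n}v_n$ is bounded in $L^2_\loc(D_L)$. It is therefore enough to prove
both convergences away from the origin. There Lemmas~\ref{Lem.weak}
and~\ref{Lem.annulus} give a subsequence with $v_n\to v$ strongly and
$\nabla_{\!R_n}v_n\to\nabla^{\Phi_B}v$ weakly.

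For $\varphi\in C_0^\infty(D_L\setminus\{0\})$, test the equation with $w_n\varphi$,
where $w_n$ comes from Lemma~\ref{Lem.annulus} on an annulus containing
the support of~$\varphi$. By~\eqref{X},
$\nabla_{\!R_n}(w_n\varphi)\to\nabla^{\Phi_B}\varphi$ in~$L^2$.
Hence $\Delta^{\Phi_B}v=0$ in $D_L\setminus\{0\}$.
The $m$-th Fourier coefficient of~$v$ solves an Euler equation and is bounded
near $r=0$. So it is a multiple of~$r^{\nu_m}$, which gives~\eqref{series}.

Finally, \eqref{energy} shows that
$\int\chi|\nabla_{\!R_n}v_n|^2\to\int\chi|\nabla^{\Phi_B}v|^2$ for real
$\chi\in C_0^\infty(D_L\setminus\{0\})$. Thus the gradients converge strongly,
and $y\cdot\nabla^{\Phi_B}=y\cdot\nabla$.
\end{proof}

\subsection{Construction of the zero modes}

\begin{Lemma}\label{Lem.three}
There is $r_0\ge1$ with the following property. If $r\ge r_0$, $u\in L^2(D_{4r})$,
$\cH u=0$ in~$D_{4r}$ and $[u]_{4r}\le2^\kappa[u]_{2r}$, then $[u]_{2r}\le2^\kappa[u]_r$.
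\end{Lemma}
\begin{proof}
Otherwise there are counterexamples with $r\to\infty$, normalised by $[u]_{2r}=1$.
Proposition~\ref{Prop.limit} gives a limit~\eqref{series} with
$[v]_4\le2^\kappa$, $[v]_2=1$ and $[v]_1\le2^{-\kappa}$. Then
$$
  0\ge4^{-\kappa}[v]_4^2-2[v]_2^2+4^\kappa[v]_1^2
  =4^{-\kappa}\sum_m\frac{|c_m|^2}{1+\nu_m}\,(4^{\nu_m}-4^\kappa)^2\,.
$$
This is impossible, since $v\ne0$ and no~$\nu_m$ equals~$\kappa$.
\end{proof}

We take $r_0$ to be a power of~$2$.

\begin{Proposition}\label{Prop.modes}
There is a space~$\cZ_0$ of solutions of $\cH h=0$ in~$\Real^2$, with
$\dim\cZ_0=\dim\cP$, on which $[\cdot]_{r_0}$ is a norm and the following holds.

\emph{(i)} Let $R_n\to\infty$. If $h_n\in\cZ_0$ and $[h_n]_{R_n}$ is bounded,
then along a subsequence
$$
  \tilde h_n:=h_n(R_n\cdot)\to p\in\cP\,,\qquad
  y\cdot\nabla_{\!R_n}\tilde h_n\to\beta p
$$
in $L^2(\Real^2,G_\tau\,dy)$ for every $\tau>0$.
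Along a suitable subsequence of~$R_n$, every $p\in\cP$ is such a limit.

\emph{(ii)} For all $\eps>0$, $h\in\cZ_0\setminus\{0\}$, $R\ge r_0$ and $\lambda\ge1$,
\begin{equation}\label{growth}
  C_\eps^{-1}\lambda^{\beta-\eps}\le[h]_{\lambda R}/[h]_R\le C_\eps\lambda^{\beta+\eps}\,.
\end{equation}
\end{Proposition}
\begin{proof}
\emph{Solutions in large discs.}
Let $n$ be large and $R=2^n$. Take~$w$ from Lemma~\ref{Lem.annulus} with $L=8$,
and fix $\chi\in C_0^\infty(\Omega_8)$ equal to~$1$ near $|y|=4$.
The functions in the form domain for~$A_R$ that vanish outside~$D_4$ make up
a Hilbert space with norm $\|\nabla_{\!R}\cdot\|_2$, by the diamagnetic and
Poincar\'e inequalities. Hence, for $p\in\cP$, there is a unique minimiser~$v_n$
of $\|\nabla_{\!R}v\|_2$ among the functions in the form domain that equal
$w\chi p$ outside~$D_4$. It is linear in~$p$ and solves the rescaled homogeneous
equation in~$D_4$. By~\eqref{X} and the same two inequalities,
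$\|\nabla_{\!R}v_n\|_2+\|v_n\|_2$ is bounded in~$n$.

By Lemma~\ref{Lem.weak} and Proposition~\ref{Prop.limit}, every subsequence
of~$v_n$ has a limit point~$v$. It lies in $W^{1,2}_\loc(\Real^2\setminus\{0\})$,
equals~$\chi p$ outside~$D_4$, and has the form~\eqref{series} in~$D_4$.
Its Fourier coefficients are continuous at $r=4$, so $v=p$ in~$D_4$.
Thus $v_n\to p$ in $L^2(D_2)$. By linearity, the convergence is uniform
on the unit sphere of~$\cP$.

\emph{Entire solutions.}
For large~$n$, the functions $u=v_n(2^{-n}\cdot)$ therefore form a space of dimension
$\dim\cP$, whose non-zero elements satisfy $0<[u]_{2^{n+1}}\le2^\kappa[u]_{2^n}$.
By Lemma~\ref{Lem.three} and downward induction,
$[u]_{2^{j+1}}\le2^\kappa[u]_{2^j}$ whenever $r_0\le2^j\le2^n$.
In particular, $[\cdot]_{r_0}$ is a norm on this space.

Choose a basis that is orthonormal for this norm. As $n\to\infty$, its elements are
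bounded in $L^2$ on each disc, and so are their magnetic gradients by~\eqref{energy}.
By Lemma~\ref{Lem.weak}, they converge along a subsequence to an orthonormal
system of solutions in~$\Real^2$. Let~$\cZ_0$ be its span.
The doubling inequalities pass to the limit, and so
\begin{equation}\label{doubling}
  [h]_R\le[h]_{\lambda R}\le C\lambda^\kappa[h]_R
  \qquad(h\in\cZ_0,\ R\ge r_0,\ \lambda\ge1)\,.
\end{equation}

\emph{The two properties.}
For~(i), apply Proposition~\ref{Prop.limit} with $L=\infty$.
By~\eqref{doubling} the limit has $[v]_\lambda=O(\lambda^\kappa)$, so it lies in~$\cP$.
By~\eqref{doubling} and~\eqref{energy}, the $L^2(D_\lambda)$-norms of $\tilde h_n$ and
$\nabla_{\!R_n}\tilde h_n$ grow at most polynomially in~$\lambda$, uniformly in~$n$.
This gives the convergence with Gaussian weights.
Bases of~$\cZ_0$ that are orthonormal for $[\cdot]_{R_n}$ converge along a subsequence
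to an orthonormal system in~$\cP$. It is a basis because the dimensions agree.

By~(i), $[h]_{2R}/[h]_R\to2^\beta$ uniformly on $\cZ_0\setminus\{0\}$.
Together with~\eqref{doubling}, this gives~(ii).
\end{proof}

\subsection{Approximation by zero modes}

\begin{Proposition}\label{Prop.approx}
There are constants $C$ and $r_1\ge2r_0$ with the following property.
If $R\ge r_1$, $\cH u=f$ in~$D_R$, $[u]_R\le1$ and $R^2\|f\|_\infty\le1$,
then some $h\in\cZ_0$ satisfies
$$
  [u-h]_r\le C\,(r/R)^\kappa\qquad\mbox{for all } 1\le r\le R\,.
$$
Moreover, $\cZ_0=\cZ$.
\end{Proposition}
\begin{proof}
Put $E_u(r):=\min_{h\in\cZ_0}[u-h]_r$, and note that $E_u(r/2)\le2E_u(r)$.
We claim that there are $C$ and~$r_1$ such that
\begin{equation}\label{step}
  E_u(r/2)\le2^{-\kappa}E_u(r)+Cr^2\|f\|_\infty
\end{equation}
whenever $r\ge r_1$, $u\in L^2(D_r)$ and $\cH u=f$ in~$D_r$.

If not, \eqref{step} fails with $C=n$ for some $u_n$, $f_n$ and $r=R_n\to\infty$.
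Subtracting an element of~$\cZ_0$ and normalising, we may assume that
$[u_n]_{R_n}=E_{u_n}(R_n)=1$. Then $R_n^2\|f_n\|_\infty\le2/n$.
Proposition~\ref{Prop.limit} gives a limit~\eqref{series} with $[v]_1\le1$.
Let $p\in\cP$ be the sum of its terms with $m\in I$.
By Proposition~\ref{Prop.modes}\,(i), along a subsequence,
$$
  2^{-\kappa}\le\limsup E_{u_n}(R_n/2)\le[v-p]_{1/2}\le2^{-\beta'}\,.
$$
This contradicts $\kappa<\beta'$ and proves~\eqref{step}.

Let $\varrho_j:=2^{-j}R$, and let $J$ be the first index with $\varrho_J<r_1$.
Since $\kappa<2$, iterating~\eqref{step} gives $h_j\in\cZ_0$ with
$[u-h_j]_{\varrho_j}\le C2^{-j\kappa}$ for $0\le j\le J$.
Hence $[h_j-h_{j-1}]_{\varrho_j}\le C2^{-j\kappa}$.
Using~\eqref{growth} with $\beta+\eps<\kappa$, we get for $0\le l\le J$
$$
  [u-h_J]_{\varrho_l}
  \le C2^{-l\kappa}+C\sum_{j=l+1}^J2^{(j-l)(\beta+\eps)}\,2^{-j\kappa}
  \le C2^{-l\kappa}\,.
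$$
So $h:=h_J$ works for the radii~$\varrho_l$. The other radii are covered by the
inequality $r[\,\cdot\,]_r\le\varrho[\,\cdot\,]_\varrho$ for $r\le\varrho$.

We have $\cZ_0\subset\cZ$ by~\eqref{growth} and~\eqref{submean}.
Conversely, if $u\in\cZ$, then $[u]_R=o(R^\kappa)$.
Letting $R\to\infty$ in the estimate just proved gives $E_u(r)=0$ for all $r\ge r_0$.
As $[\cdot]_{r_0}$ is a norm on~$\cZ_0$, the minimiser does not depend on~$r$.
Thus $u\in\cZ_0$.
\end{proof}

\subsection{The asymptotics of the semigroup}

\begin{proof}[Proof of Theorem~\ref{Thm.exact}]
We have found the dimension of~$\cZ$, and~\eqref{M} follows from~\eqref{growth}.

\emph{The norm of~$P_t$.}
By Proposition~\ref{Prop.modes}\,(i), for fixed $\tau>0$ and uniformly in
$h\in\cZ\setminus\{0\}$,
$$
  \frac{\int G_{\tau t}|h|^2\,dx}{t\,[h]_{\sqrt t}^2}
  \xrightarrow[t\to\infty]{}(1+\beta)\int G_\tau|y|^{2\beta}\,dy
  =\pi(4\tau)^{1+\beta}\,\Gamma(2+\beta)\,.
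$$
If $P_tu_0=G_th$, then
$\|G_t^{1/2}h\|_2=\max_{k}|\int\bar ku_0|/\|G_t^{1/2}k\|_2$, where $k$ runs over
$\cZ\setminus\{0\}$. The supremum of this over the unit ball of $L^2(K)$ is
$\max_k\|k\|_{1/K}/\|G_t^{1/2}k\|_2$.
Since $G_t^2=G_{t/2}$, the cases $\tau=1$ and $\tau=1/2$ give
$$
  \|P_t\|_{L^2(K)\to L^2}\sim
  M(\sqrt t)\,\big(8^{1+\beta}\pi\,\Gamma(2+\beta)\,t\big)^{-1/2}\,.
$$

\emph{Reduction to a comparison of two zero modes.}
The adjoint of~$P_t$ maps $f\in L^2$ to its orthogonal projection $Q_tf$
onto~$\cZ$ in $L^2(\Real^2,G_t\,dx)$.
Let $t_n=R_n^2\to\infty$ and $\|f_n\|_2=1$, and put
$$
  v_n:=R_n\,e^{-t_nH_B}f_n\,,\qquad q_n:=R_n\,Q_{t_n}f_n\,.
$$
It remains to show that $\|v_n-q_n\|_{1/K}=o(M(R_n))$ along a subsequence.

By~\eqref{smoothing}, $|v_n|\le1$ and $R_n^2|H_Bv_n|\le1$.
Proposition~\ref{Prop.approx} provides $h_n\in\cZ$ with
\begin{equation}\label{allscales}
  [v_n-h_n]_r\le C\,(r/R_n)^\kappa\qquad\mbox{for all } r\ge1\,.
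\end{equation}
For $r>R_n$ we have used $[h_n]_{R_n}\le C$ and~\eqref{doubling}. Therefore
$$
  \|v_n-q_n\|_{1/K}\le CR_n^{-\kappa}+M(R_n)\,[h_n-q_n]_{R_n}\,.
$$
The first term is $o(M(R_n))$ by~\eqref{M}. We show that $[h_n-q_n]_{R_n}\to0$.

\emph{Identification of the limits.}
Put $\tilde f_n:=R_nf_n(R_n\cdot)$ and $\tilde v_n:=v_n(R_n\cdot)$, and define
$\tilde h_n$, $\tilde q_n$ in the same way as~$\tilde v_n$.
Then $\|\tilde f_n\|_2=1$ and $\tilde v_n=e^{-H_n}\tilde f_n$, where $H_n$ is
the operator with potential~$A_{R_n}$. Also $\|G_1^{1/2}\tilde q_n\|_2\le1$,
because $Q_t$ is an orthogonal projection.

Pass to a subsequence along which $\tilde f_n\to\tilde f$ and $\tilde v_n\to\tilde v$
weakly in~$L^2$, while $\tilde h_n\to p\in\cP$ and $\tilde q_n\to q\in\cP$.
We may also assume that each $k\in\cP$ is a limit of rescaled zero
modes~$\tilde k_n$, as in Proposition~\ref{Prop.modes}\,(i).
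The definition of~$Q_t$ and~\eqref{allscales} give
\begin{equation}\label{limits}
  \int G_1\bar k\,q=(G_1k,\tilde f)\,,\qquad
  [\tilde v-p]_r\le Cr^\kappa\quad\mbox{for all } r>0\,.
\end{equation}

Let $\psi_n(\tau):=\tau^{-1-\beta}G_\tau\tilde k_n$.
By~\eqref{product}, it lies in the domain of~$H_n$.
Since $\tau^{-1}G_\tau$ solves the free heat equation,
$$
  (\partial_\tau+H_n)\psi_n
  =\tau^{-2-\beta}G_\tau\big(y\cdot\nabla_{\!R_n}\tilde k_n-\beta\tilde k_n\big)\,.
$$
This tends to zero in~$L^2$, locally uniformly in $\tau>0$.
By Duhamel's formula, $e^{-H_n}\psi_n(\eta)-\psi_n(1+\eta)\to0$ in~$L^2$
for each $\eta>0$. Taking the inner product with~$\tilde f_n$, we find
$$
  \eta^{-1-\beta}(G_\eta k,\tilde v)=(1+\eta)^{-1-\beta}(G_{1+\eta}k,\tilde f)\,.
$$
By~\eqref{limits} and the homogeneity of $k$ and~$p$, the left-hand side is
$\int G_1\bar kp+O(\eta^{(\kappa-\beta)/2})$.
Letting $\eta\to0$ gives $\int G_1\bar kp=\int G_1\bar kq$ for all $k\in\cP$.
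Hence $p=q$, that is, $[h_n-q_n]_{R_n}\to0$.
\end{proof}

In particular, $S_B(t)=t^{-(1+\beta)/2+o(1)}$. This proves Theorem~\ref{Thm.rate}\,(ii).

\begin{Remark}
In the variable $y=x/\sqrt t$, the normalised profile $P_tu_0$ approaches the space
$e^{-|y|^2/4}\cP$. This is the space of ground states, in $L^2(K)$,
of the limiting Aharonov-Bohm problem of~\cite{K}.
\end{Remark}

\subsection{The growth of the zero modes}

Lemma~\ref{Lem.annulus} directly gives an error $\sqrt{\delta(R)}$ on each scale.
This need not be summable over dyadic scales, so we improve it to~$\delta(R)$.

\begin{Lemma}\label{Lem.linear}
Let $\delta:=\delta(R)\le1$ and $\alpha:=\Phi(R)$. Let $\cH u=0$ and $|u|\le1$
in~$D_{16R}$, and put $v:=u(R\,\cdot)$. Then
$$
  \Big|\int\overline{\Delta^\alpha\varphi}\;v\Big|\le C\,\delta\,\|\varphi\|_{C^1}
  \qquad\mbox{for all }\varphi\in C_0^\infty(\Omega_2)\,.
$$
\end{Lemma}
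\begin{proof}
The constants below are uniform in~$\alpha$, because $\Phi$ is bounded.
We use Lemma~\ref{Lem.annulus} with $L=8$.
By~\eqref{energy}, $\|\nabla_{\!R}v\|_{L^2(\Omega_8)}\le C$.
Testing with~$w\varphi$ and writing $\nabla_{\!R}=\nabla^\alpha-ia_R$, we get
\begin{equation}\label{identity}
  \int\overline{\Delta^\alpha\varphi}\;v
  =\int\overline{X_\varphi}\cdot\nabla_{\!R}v
  -i\int\overline{\nabla^\alpha\varphi}\cdot a_Rv\,,
  \qquad\varphi\in C_0^\infty(\Omega_8)\,.
\end{equation}
Since $\|1-w\|_4\le\|1-w\|_2^{1/2}$, the modulus of the right-hand side is at most
$$
  C\sqrt\delta\,\big(\|\nabla\varphi\|_4+\|\varphi\|_\infty\big)
  \le C\sqrt\delta\,\|\varphi\|_{W^{2,2}}
  \le C\sqrt\delta\,\|\Delta^\alpha\varphi\|_2\,.
$$
Let $v_0$ be the projection of~$v$ onto the orthogonal complement of
$\Delta^\alpha C_0^\infty(\Omega_8)$ in $L^2(\Omega_8)$.
Then $\|v-v_0\|_{L^2(\Omega_8)}\le C\sqrt\delta$ and $\Delta^\alpha v_0=0$.
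By interior regularity, $\|v_0\|_{C^1(\Omega_4)}\le C$.

On~$\Omega_4$ put $d:=v-wv_0$ and
$F:=\nabla_{\!R}v-\nabla^\alpha v_0=\nabla_{\!R}d+X_{v_0}$.
There $|d|\le C$ and $\|d\|_2+\|X_{v_0}\|_2\le C\sqrt\delta$.
Fix a real $\chi\in C_0^\infty(\Omega_4)$ equal to~$1$ on~$\Omega_2$.
The equations for $v$ and~$v_0$ give
$$
  \int\overline{\nabla_{\!R}(\chi^2d)}\cdot F
  =-i\int\chi^2\bar d\;a_R\cdot\nabla^\alpha v_0=O(\delta)\,.
$$
Here $\nabla_{\!R}(\chi^2d)=\chi^2F-\chi^2X_{v_0}+2\chi d\,\nabla\chi$. Consequently
$\|\chi F\|_2^2\le C\sqrt\delta\,\|\chi F\|_2+C\delta$, and so
$\|F\|_{L^2(\Omega_2)}\le C\sqrt\delta$.

Finally, insert $\nabla_{\!R}v=\nabla^\alpha v_0+F$ into~\eqref{identity}.
For $\varphi\in C_0^\infty(\Omega_2)$ we obtain the bound
$$
  C\big(\|X_\varphi\|_1+\sqrt\delta\,\|X_\varphi\|_2+\|a_R\|_1\|\varphi\|_{C^1}\big)
  \le C\delta\,\|\varphi\|_{C^1}\,.
$$
This is the claim.
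\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.explicit}]
Fix $h\in\cZ\setminus\{0\}$ and a non-zero $\zeta\ge0$ in
$C_0^\infty((-\log2,\log2))$. In polar coordinates, define $Y=(Y_m)_{m\in I}$ by
$$
  Y_m(s):=\int_\Real\int_0^{2\pi}\zeta(\sigma-s)\,e^{-im\theta}\,h(e^\sigma,\theta)
  \,d\theta\,d\sigma\,.
$$
By Proposition~\ref{Prop.modes}\,(i), there is $c_\zeta>0$ such that, as $s\to\infty$,
\begin{equation}\label{Y}
  |Y(s)|\sim c_\zeta\,[h]_{e^s}\,,\qquad Y'-\beta Y=o(|Y|)\,.
\end{equation}
By~\eqref{submean} and~\eqref{doubling}, $|h|\le C[h]_R$ in~$D_{16R}$ for $R\ge r_0$.
Lemma~\ref{Lem.linear}, with $R=e^s$ and $\varphi=\zeta(\log r)e^{im\theta}$,
therefore gives for large~$s$
\begin{equation}\label{ODE}
  \big|Y_m''-(m-\Phi(e^s))^2\,Y_m\big|\le C\,\delta(e^s)\,|Y|\,.
\end{equation}
By Fubini's theorem, $\int_\Real\delta(e^s)\,ds\le2|B|(\Real^2)$.
Under the moment condition in~(ii), the functions $s\,\delta(e^s)$ and
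$|\Phi(e^s)-\Phi_B|$ are integrable on $(0,\infty)$ as well,
and $s\,|\Phi(e^s)-\Phi_B|$ is bounded there.

\emph{Non-integer flux.}
In case~(i), $I=\{m\}$ and $|m-\Phi(r)|=b(r)$ for large~$r$.
Put $\lambda(s):=\int_s^{s+1}b(e^\sigma)\,d\sigma$, so that
$|\lambda'(s)|+|\lambda(s)-b(e^s)|\le C\delta(e^s)$.
In case~(ii), put $\lambda:=\beta$. In both cases \eqref{ODE} shows that
$Z:=Y'+\lambda Y$ satisfies
$$
  |Z'-\lambda Z|=|Y''-\lambda^2Y+\lambda'Y|\le q\,|Y|
$$
with $q$ integrable at infinity. By~\eqref{Y}, $|Z|\sim2\beta|Y|$.
Hence $(\log|Z|)'-\lambda$ is integrable at infinity. With some $c(h)>0$, we get
$$
  [h]_R\sim c(h)\exp\int_1^Rb\,\frac{dr}r\quad\mbox{in case (i)}\,,\qquad
  [h]_R\sim c(h)\,R^\beta\quad\mbox{in case (ii)}\,.
$$
Hermitian forms on a finite-dimensional space that converge pointwise also converge
uniformly on its unit sphere. So $1/M(R)$ has the same asymptotics, with another
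constant, and Theorem~\ref{Thm.exact} gives the claim.

\emph{Integer flux.}
Now $Y$ is scalar, and~\eqref{ODE} reads $Y''=qY$ with $\int^\infty s|q|\,ds<\infty$.
For large~$s$, the equation $y_0(s)=1+\int_s^\infty(\sigma-s)\,q\,y_0\,d\sigma$
has a solution $y_0\to1$, by the contraction principle.
A second solution of $y''=qy$ is $y_1:=y_0\int^sy_0^{-2}\sim s$.
So either $[h]_R\sim c\log R$ with $c>0$, or $[h]_R$ is bounded.
In the second case Theorem~\ref{Thm.exact} gives $S_B(t)\ge c\,t^{-1/2}$
for large~$t$, contradicting Corollary~\ref{Corol}\,(ii).
In the first case it gives the claim.
\end{proof}

\section{Fields with inverse-square decay}\label{Sec.example}

\begin{proof}[Proof of Theorem~\ref{Thm.rate}\,(iii)]
Let $\chi$ be smooth and real, with $\chi=0$ near~$0$ and $\chi=1$ on $[1,\infty)$. Take
$$
  A:=\frac{\chi(r)}r\,\big(\alpha\,e_\theta+\eps\cos\theta\;e_r\big)\,,
  \qquad\mbox{so that}\qquad
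  B=\frac{\alpha\chi'(r)}r+\frac{\eps\,\chi(r)\sin\theta}{r^2}\,.
$$
Then $\Phi(r)=\alpha\chi(r)$. We claim that there are $\nu\in(\beta,2)$ and~$C$ such that
\begin{equation}\label{gain}
  [u]_{r/2}\le2^{-\nu}[u]_r+Cr^2\|f\|_\infty
\end{equation}
whenever $r\ge C$, $u\in L^2(D_r)$ and $\cH u=f$ in~$D_r$.
Granting this, let $u=e^{-tH_B}f_0$ with $\|f_0\|_2=1$.
Iterating~\eqref{gain} from $r=\sqrt t$ and using~\eqref{smoothing}, we get
$[u]_r\le Ct^{-1/2}(r/\sqrt t)^\nu$ for all $r\ge1$ and large~$t$.
By~\eqref{dual}, $\gamma_B\ge(1+\nu)/2>(1+\beta)/2$.

Suppose that~\eqref{gain} fails with $\nu=\beta+1/n$ and $C=n$,
for some $u_n$, $f_n$ and $r=R_n\ge n$. Normalise $[u_n]_{R_n}=1$,
so that $R_n^2\|f_n\|_\infty\le2/n$.
Outside $D_{1/R_n}$, the rescaled potential does not depend on~$n$.
By~\eqref{submean}, \eqref{energy} and Lemma~\ref{Lem.weak}, a subsequence of
$u_n(R_n\cdot)$ converges in $L^2_\loc(D_1)$ to a locally bounded function~$v$ with
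\begin{equation}\label{extremal}
  [v]_1\le1\,,\qquad[v]_{1/2}\ge2^{-\beta}\,.
\end{equation}
In the variables $s=\log r<0$ and~$\theta$, it is a smooth solution of
$$
  (T_s^2+T_\theta^2)\,v=0\,,\qquad
  T_s:=\partial_s-i\eps\cos\theta\,,\qquad T_\theta:=\partial_\theta-i\alpha\,.
$$
Let $\rho(s)^2:=\langle|v|^2\rangle$. Then $\rho\rho'=\Re\langle\bar v\,T_sv\rangle$,
and wherever $\rho>0$,
\begin{equation}\label{brackets}
  \rho\,(\rho''-\beta^2\rho)
  =\big(\langle|T_sv|^2\rangle-\rho'^2\big)
  +\big(\langle|T_\theta v|^2\rangle-\beta^2\rho^2\big)\,.
\end{equation}
Both brackets are non-negative. Hence, for $s_0<0$, the positive part of
$\rho(s)-\rho(s_0)e^{\beta(s-s_0)}$ is convex and bounded on $(-\infty,s_0]$.
It vanishes at~$s_0$, so it vanishes on the whole half-line.
Thus $e^{-\beta s}\rho$ is non-decreasing.

It follows that $[v]_{1/2}\le2^{-\beta}[v]_1$, with equality only if
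$e^{-\beta s}\rho$ is constant. By~\eqref{extremal}, $\rho=ce^{\beta s}$ with $c>0$.
So both brackets in~\eqref{brackets} vanish. The second shows that $v$ contains
only the Fourier modes $m\in I=\{m\mid|m-\alpha|=\beta\}$.
The first shows that $T_sv=\beta v$. Then
$i\eps\cos\theta\,v=\partial_sv-\beta v$ also contains only these modes.
Since $I$ consists of one integer or of two consecutive ones, the coefficients
of the modes $\min I-1$ and $\max I+1$ force $v=0$. This contradicts~\eqref{extremal}.
\end{proof}

\section{Conclusions}\label{Sec.end}

The inequality $\gamma_B\ge(1+\beta)/2$ holds whenever its right-hand side is defined.
Equality holds for fields decaying faster than $|x|^{-2}$, and in that range the
semigroup is asymptotically an operator of rank one or two, built from the zero modes.
An arbitrarily small inverse-square tail can already raise the rate.

Two questions are not answered here. First, for finite measures with
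$2\Phi_B\in\Int$ and no logarithmic moment, Theorem~\ref{Thm.exact} gives the
leading term in terms of~$\cZ$, but we have no closed formula for the
factor $R^{o(1)}$ in~\eqref{M}. Second, when~\eqref{short} fails or the total flux
does not exist, we only have upper bounds for the semigroup.
Section~\ref{Sec.example} shows that a general formula for~$\gamma_B$
would have to involve more than the function~$\Phi(r)$.

\end{document}
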